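\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\db}{\bar\partial}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cov}{\mathfrak U}
\newcommand{\Homs}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}

\title{A short proof of the residue formula for global Ext}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johansson and L\"ark\"ang used a residue current to give an explicit
quasi-isomorphism between the twisted \v Cech complex and the Dolbeault
complex that compute $\Ext^\bullet(\cF,G)$. We give a short proof of their
theorem, with the same current and the same formula. The key observation is
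that the residue current is annihilated by the minimal inverse from which it
is built. This makes it unnecessary to compute or decompose the current.
Malgrange's injectivity theorem, on which the original proof relies, is not
assumed: it is derived in half a page from regularity for the Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex manifold of dimension $n$, let $\cF$ be a coherent
$\cO_X$-module, and let $G$ be a holomorphic vector bundle. Write
$\cC^{0,q}(G)$ for the sheaf of $G$-valued $(0,q)$-currents. We prove the
following theorem of Johansson and L\"ark\"ang \cite[Theorem~1.1]{JL}. The
notation is defined in Section~\ref{s:def}.

\begin{theorem}
Let $(F,a)$ be a twisted resolution of $\cF$ over a Stein cover $\cov$, and
let $R$ be its residue current. Then
\[
 \Phi(\xi)=\sum_{j\ge0}v_0(\db v)^j(\xi R)^j
\]
is a well-defined morphism of complexes from
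\[
 K=\Big(\bigoplus_{p+r=\bullet}C^p(\cov,\Homs^r(F,G)),\,D\Big)
 \quad\text{to}\quad
 L=\big(\Hom(\cF,\cC^{0,\bullet}(G)),\,-\db\big),
\]
and it induces an isomorphism in cohomology.
\end{theorem}

There is no assumption on the support of $\cF$, and $X$ need not be compact.

\subsection*{Previous work}
The complex $K$ is due to Toledo and Tong \cite{TT}. The residue current of a
locally free resolution is due to Andersson and Wulcan \cite{AW1}. The
analogue of the theorem for Ext sheaves was proved by Andersson \cite{An1},
following Dickenstein and Sessa \cite{DS}. The only proof of the global
theorem that I know is the one in \cite{JL}. The sequel \cite{J} treats more
general twisting cochains and relies on the computations of \cite{JL}. Wei
\cite{W} develops parallel residue currents for cohesive modules.

\subsection*{What is new}
The proof in \cite{JL} has three substantial parts. We replace each of them.

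\begin{enumerate}
\item \emph{The current $R$ vanishes on $F^{-\ell}$ for $\ell\ge1$.}
In \cite[\S4]{JL}, the generic value of $R$ is computed through two lemmas on
auxiliary cochains $Q^0$ and $Q$. Then $R$ is split into a principal value part
and a residue part, which are treated separately. We use instead the identity
$sR=0$, where $s$ is the minimal inverse of the differential. It turns
$\nabla R=0$ into a recursion for the whole of $R$ (Lemma~\ref{l:van}).
The auxiliary cochains, both lemmas and the splitting are no longer needed.

\item \emph{Division of currents.}
In \cite[\S5]{JL} this is obtained by quoting Malgrange's theorem that
currents are stalkwise injective over $\cO_X$ \cite[Theorem~VII.2.4]{Ma},
together with the local-to-global spectral sequence for Ext. We deduce it
directly from Lemma~\ref{l:van} (Lemma~\ref{l:div}). The idea that residue
currents yield Malgrange's theorem is Andersson's \cite[\S2.3]{An1}; see also
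\cite{An2}. His argument uses almost holomorphic extensions and weighted
integral division formulas in $\mathbb C^{2n}$. Ours needs only local
solvability and regularity for the Laplacian. A reader who prefers to quote
Malgrange, as \cite{JL} does, can skip the proof of Lemma~\ref{l:div}.

\item \emph{\v Cech calculations.}
In \cite[\S5]{JL}, one calculation shows that $\Phi$ is a chain map, and a
second one identifies the map it induces. We get both conclusions from one
operator identity on an ordinary \v Cech complex (Lemma~\ref{l:cech}). This
lemma is classical: it is the collating formula of \cite[\S9]{BT}, proved in
the manner of the homological perturbation lemma.
\end{enumerate}

Two ideas are retained from earlier work. One is to compare $K$ and $L$ inside
a larger complex of currents, where $R$ is homotopic to the identity
\cite{An1,JL}. The other is to play the dimension principle against the
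Buchsbaum--Eisenbud bound \cite[Theorem~3.1]{AW1}. We do not use that
theorem, or any result of \cite{An1,J,JL}. The facts we quote are
(A)--(E) below.

\section{Definitions and standard facts}\label{s:def}

The definitions and signs in this section are those of \cite{JL}.

\subsection*{Cochains}
Let $\cov=(V_\alpha)$ be a cover of $X$ by Stein open sets. On each $V_\alpha$
we are given a resolution
\[
 \cdots\xrightarrow{\ \varphi\ }F_\alpha^{-1}\xrightarrow{\ \varphi\ }
 F_\alpha^0\longrightarrow\cF|_{V_\alpha}\longrightarrow0
\]
by Hermitian holomorphic vector bundles, of length bounded independently of
$\alpha$. Let $E$ be either the family $F$, or the bundle $G$ placed in
degree~$0$. An \emph{$E$-valued cochain of type $(p,q,r)$} is a family $f$ of
$(0,q)$-currents $f_{\alpha_0\dots\alpha_p}$ on
$V_{\alpha_0}\cap\dots\cap V_{\alpha_p}$, with values in the maps
$F_{\alpha_p}\to E_{\alpha_0}$ of degree $r$. Its degree is $|f|=p+q+r$, and
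$r$ is its \emph{Hom degree}. A general cochain $f$ is a finite sum of these,
and $f^j$ denotes its part with $p=j$.

If $g$ is $F$-valued of type $(p',q',r')$, and $f$ or $g$ is smooth, put
\[
 (fg)_{\alpha_0\dots\alpha_{p+p'}}
 =(-1)^{(q+r)p'+rq'}f_{\alpha_0\dots\alpha_p}\wedge
 g_{\alpha_p\dots\alpha_{p+p'}},
\]
where $\wedge$ multiplies the forms and composes the maps. Put also
\[
 (\db f)_{\alpha_0\dots\alpha_p}=(-1)^p\,\db(f_{\alpha_0\dots\alpha_p}),
 \qquad
 (\delta f)_{\alpha_0\dots\alpha_{p+1}}
 =\sum_{i=1}^p(-1)^if_{\alpha_0\dots\widehat{\alpha_i}\dots\alpha_{p+1}}.
\]
A \emph{twisted resolution} consists of the local resolutions and a holomorphic
$F$-valued cochain $a=\sum_{j\ge0}a^j$ of degree $1$ with $\delta a+aa=0$,
such that $a^0=\varphi$, each $a^1_{\alpha\beta}$ lifts the identity of $\cF$,
and $a^1_{\alpha\alpha}=1$. Let $a_F=a$, and let $a_G$ be the \v Cech
$1$-cochain with all entries $1_G$, so that
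$(a_Gf)_{\alpha_0\dots\alpha_{p+1}}=f_{\alpha_1\dots\alpha_{p+1}}$. Define
\[
 Df=\delta f+a_Ef-(-1)^{|f|}fa,\qquad \nabla=D-\db .
\]
The operators $\delta,\db,D,\nabla$ have square zero and satisfy the graded
Leibniz rule, and $D\db=-\db D$. Note that $\delta f=0$ when $p=0$. We write
$\pi_k$ for the projection of $F$ onto $F^{-k}$, a cochain of type $(0,0,0)$.

\subsection*{The complexes}
Let $(M,\nabla)$ be the complex of all $G$-valued cochains. In $M$ we have
$p,q,r\ge0$. Consider
\[
 K=\{f\in M: q=0,\ \db f=0\},\qquad N=\{f\in M: r=0,\ f\varphi=0\}.
\]
The first is the subcomplex of holomorphic cochains that appears in the
theorem. The entries of $f\in N$ factor through $\cF$, so $N$ is the space of
ordinary \v Cech cochains of $\Homs(\cF,\cC^{0,\bullet}(G))$. For $f\in N$ we
have $fa=fa^1$, since $a^j$ has negative Hom degree for $j\ge2$. The terms
$a_Gf$ and $-(-1)^{|f|}fa^1$ are the faces $i=0$ and $i=p+1$ missing from
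$\delta f$. Thus $N$ is a subcomplex of $M$, and \emph{on $N$ the operator $D$
is the ordinary \v Cech differential}. Restriction to the sets $V_\alpha$ is
an injective chain map $\iota:L\to N$.

Fix a partition of unity $(\rho_\alpha)$ subordinate to $\cov$. Define
$v:N\to N$ and $v_0:N\to L$ by
\[
 (vf)_{\alpha_0\dots\alpha_{p-1}}
 =\sum_\alpha\rho_\alpha f_{\alpha\alpha_0\dots\alpha_{p-1}}\quad(p\ge1),
 \qquad
 v_0f=\sum_\alpha\rho_\alpha f_\alpha\quad(p=0),
\]
and by zero for the other values of $p$. Expanding the \v Cech differential
gives the usual identity
\begin{equation}\label{e:v}
 Dv+vD=1-\iota v_0\qquad\text{on }N.
\end{equation}

\subsection*{Quoted facts}
For $k\ge1$, let $Z_k$ be the set of points $x$ where $\cF_x$ has projective
dimension at least $k$. Thus $Z_1\supset Z_2\supset\cdots$.

A current is \emph{almost semi-meromorphic} (asm) if it is the direct image,
under a modification, of a principal value current $\omega/g$. Here $g$ is a
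generically nonzero holomorphic section of a line bundle, and $\omega$ is a
smooth form with values in that bundle.

\begin{itemize}
\item[(A)] The set $Z_k$ is analytic and $\codim Z_k\ge k$. Off $Z_k$, the map
$\varphi:F_\alpha^{-k}\to F_\alpha^{-k+1}$ has locally constant rank
\cite[Theorem~20.9, Corollary~20.12]{Ei}.

\item[(B)] The class of asm currents is stable under sums, restriction to open
sets, and multiplication by smooth forms. An asm current is the principal
value extension of its restriction to the complement of any nowhere dense
analytic set $Z$. In particular it is zero if it is zero off $Z$. The smooth
forms off $Z$ that have an asm extension form an algebra closed under $\db$
\cite[\S4.1, Proposition~4.16]{AW3}. The Moore--Penrose inverse of a
holomorphic map of Hermitian bundles has an asm extension
\cite[\S2]{AW1}, \cite[Example~4.18]{AW3}. (This is Cramer's rule, on a
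modification where the generic kernel and image extend to subbundles.)

\item[(C)] \emph{Dimension principle.} Let $T_1,T_2$ be asm. If $T_1+\db T_2$
has bidegree $(0,q)$ and is supported on an analytic set of codimension
greater than $q$, then it is zero. This is a special case of
\cite[Corollary~2.4]{AW2}.

\item[(D)] On a Stein manifold, the $\db$-complex of $(0,q)$-currents with
values in a holomorphic vector bundle is exact for $q>0$. Its kernel for $q=0$
consists of the holomorphic sections. This is Dolbeault's theorem for currents
\cite[Chapter~3, \S1]{GH} combined with Cartan's Theorem~B.

\item[(E)] Let $W^m$, $m\in\mathbb Z$, be the space of germs of $L^2$-Sobolev
class $m$ at a point of $\mathbb C^n$. Every germ of a distribution lies in
some $W^m$, and $W^m\subset C^\kappa$ if $m>\kappa+n$. The operator
$\Box=\sum_j\partial^2/\partial z_j\partial\bar z_j$ is surjective on germs of
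distributions, and $\Box\psi\in W^m$ implies $\psi\in W^{m+2}$
\cite[Chapters~2 and~6]{Fo}.
\end{itemize}

\subsection*{The residue current}
Let $s_k:F^{-k+1}\to F^{-k}$ be the Moore--Penrose, or minimal, inverse of
$\varphi$. It vanishes on $(\im\varphi)^\perp$ and inverts
$\varphi:(\ker\varphi)^\perp\to\im\varphi$. By (A) it is smooth off $Z_k$. The
sum $s=\sum_{k\ge1}s_k$ is a cochain of type $(0,0,-1)$ on $X\setminus Z_1$,
with $s^2=0$ and $s\varphi s=s$. For $k\ge1$,
\begin{equation}\label{e:split}
 \pi_k=\varphi s_{k+1}+s_k\varphi\qquad\text{off }Z_k .
\end{equation}
Indeed, off $Z_k$ the maps into and out of $F^{-k}$ both have locally constant
rank, so the complex of fibres is exact at $F^{-k}$. The two terms are then the
orthogonal projections onto $\im\varphi=\ker\varphi$ and its complement.

Put $b=a-\varphi$. All its terms have Hom degree $\le0$. Off $Z_1$ define
\[
 \sigma=s(1+bs)^{-1},\qquad u=\sigma(1-\db\sigma)^{-1}.
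\]
The inverses are finite geometric series, because $bs$ and $\db\sigma$ have
negative Hom degree. By (B), the principal value extension $U$ of $u$ exists
and is asm. It has degree $-1$. The \emph{residue current} is
\[
 R=1-\nabla U .
\]
It has degree $0$, and $\nabla R=0$.

\section{Vanishing}

\begin{lemma}\label{l:van}
$R\pi_\ell=0$ for every $\ell\ge1$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{e:key}
 s_kR=0\qquad\text{off }Z_k .
\end{equation}
Off $Z_1$ we have $sa\sigma=(s+sbs)(1+bs)^{-1}=s$. Also
$\db u=\sum_{j\ge1}(\db\sigma)^j$, so $u=\sigma(1+\db u)$. Hence
$sau=s(1+\db u)$. Since $su=0$, and therefore $s\,\delta u=-\delta(su)=0$, we
obtain
\[
 sR=s(1+\db u-au-ua-\delta u)=0\qquad\text{off }Z_1 .
\]
On the larger set $X\setminus Z_k$, where $s_k$ is still smooth, (B) gives
$s_kU=0$. Applying $\db$ gives $s_k\db U=(\db s_k)U$. So
$s_kR=s_k(1-DU)+(\db s_k)U$ is asm on $X\setminus Z_k$. It vanishes off $Z_1$,
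and \eqref{e:key} follows from (B).

Now work off $Z_k$, where $k\ge1$, and multiply
\[
 0=\nabla R=\varphi R+bR-\db R+\delta R-Ra
\]
on the left by $s_k$. By \eqref{e:key} the last two terms disappear, as
$s_k\delta R=-\delta(s_kR)$. Moreover $s_k\varphi R=\pi_kR$ by \eqref{e:split},
because $s_{k+1}R=0$ off $Z_{k+1}\subset Z_k$. Thus
\begin{equation}\label{e:rec}
 \pi_kR=s_k(\db R-bR)\qquad\text{off }Z_k .
\end{equation}
The right side involves only the $\pi_jR$ with $j<k$, since
$s_k=s_k\pi_{k-1}$ and $b$ has Hom degree $\le0$.

Fix $\ell\ge1$. We prove that $\pi_kR\pi_\ell=0$ by induction on $k$. As $R$
has degree $0$, the components of $\pi_kR\pi_\ell$ satisfy $p+q=k-\ell$, so
$q<k$. For $k=0$ there are none. For $k\ge1$ they are supported on $Z_k$, by
\eqref{e:rec} and the induction hypothesis. Since $\codim Z_k\ge k>q$, they
vanish by (C).
\end{proof}

\section{Division}

To divide a distribution by one holomorphic function $g$, one can write it as
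$\sum_\gamma\partial_{\bar z}^\gamma f_\gamma$ with sufficiently
differentiable $f_\gamma$ and take
$\sum_\gamma\partial_{\bar z}^\gamma(f_\gamma/g)$, with $1/g$ a principal
value; compare Schwartz \cite{Sch}. We do the same for a resolution, with $U$
in place of $1/g$. The derivatives $\partial/\partial\bar z_j$ are recorded by
formal variables $t_j$, as in the Spencer resolution of a $\mathcal D$-module.

\begin{lemma}\label{l:div}
Let $\Omega\subset V_\alpha$ be open and $r\ge1$. Let $\mu$ be a
$(0,q)$-current on $\Omega$ with values in $\Hom(F_\alpha^{-r},G)$ and
$\mu\varphi=0$. Then $\mu=\nu\varphi$ for some $(0,q)$-current $\nu$ on
$\Omega$ with values in $\Hom(F_\alpha^{-r+1},G)$.
\end{lemma}

\begin{proof}
By a partition of unity it suffices to solve the equation for germs at a
point. Choose coordinates and holomorphic frames. The equation can be solved
separately for each form coefficient and each component of $G$. So we may
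assume that $G$ is the trivial line bundle and that $q=n$. We drop the index
$\alpha$, writing $U,R$ for the entries $U_\alpha,R_\alpha$. They satisfy
$\varphi U+U\varphi-\db U=1-R$.

Consider polynomials $f$ in variables $t_1,\dots,t_n$ whose coefficients are
germs of $(0,*)$-currents with values in $\Hom(F,\mathbb C)$. The $t_j$ do not
contribute to the degree $|f|$. Put
\[
 \tau=\sum_jt_j\,d\bar z_j,\qquad Bf=\tau f-(-1)^{|f|}f\varphi,\qquad
 \nabla_t=B-\db .
\]
The three terms of $\nabla_t$ have square zero and anticommute, so
$\nabla_t^2=0$. Since $q=n$ and $\mu\varphi=0$, the current $\mu$ is a
$\nabla_t$-cocycle of degree $n+r$.

\emph{Step 1: gain regularity.} Let $\vartheta=\sum_j c_j\,\partial/\partial z_j$,
where $c_j$ is contraction with $\partial/\partial\bar z_j$. Then
$\db\vartheta+\vartheta\db=\Box$. Suppose that $f$ is a cocycle with
coefficients in $W^m$, and solve $\Box\psi=f$ coefficientwise. Then
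$\Box\db\psi=\db f=Bf$ also has coefficients in $W^m$. By (E), both $\psi$ and
$\db\psi$ have coefficients in $W^{m+2}$. Hence the cohomologous cocycle
\[
 f+\nabla_t\vartheta\psi=\vartheta\db\psi+B\vartheta\psi
\]
has coefficients in $W^{m+1}$. After finitely many steps, $\mu$ is
cohomologous to a cocycle $f$ of degree $n+r$ and class $C^\kappa$, where
$\kappa$ exceeds the order of $U$ near our point.

\emph{Step 2: multiply by $U$.} The products $fU$ and $fR$ are now defined,
and the Leibniz rule gives
\[
 \nabla_t(fU)=(-1)^{n+r}f(1-R).
\]
By Lemma~\ref{l:van}, $fR$ has Hom degree $0$. Its form degree is therefore
$n+r>n$, so $fR=0$. Thus $f$ is exact, and so $\mu=\nabla_tg$ for some
polynomial $g$ of degree $|g|=n+r-1$.

\emph{Step 3: substitute $t_j=\partial/\partial\bar z_j$.} Define
$\ev(\sum_\gamma t^\gamma g_\gamma)=\sum_\gamma\partial_{\bar z}^\gamma g_\gamma$,
the derivatives acting on coefficients. Then $\ev(\tau g)=\ev(\db g)$. Also
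$\ev(g\varphi)=\ev(g)\varphi$, because $\varphi$ is holomorphic. Therefore
\[
 \mu=\ev(\mu)=\ev(\nabla_tg)=(-1)^{n+r}\ev(g)\,\varphi .
\]
Take $\nu$ to be the $(0,n)$-part of $(-1)^{n+r}\ev(g)$.
\end{proof}

\section{Proof of the theorem}

\begin{lemma}\label{l:incl}
The inclusions $K\subset M$ and $N\subset M$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
We show that the quotients are acyclic. On $M/K$ use the weight $p+r$ and put
$\nabla'=-\db$. On $M/N$ use the weight $p+q$ and put
$\nabla'f=-(-1)^{|f|}f\varphi$. In both cases $\nabla'$ preserves the weight
and $\nabla-\nabla'$ raises it. In both cases the quotient is exact for
$\nabla'$. For $M/K$ this is (D), since finite intersections of the $V_\alpha$
are Stein. For $M/N$ it follows from Lemma~\ref{l:div} and the definition
of~$N$.

Let $f$ be a $\nabla$-cocycle in the quotient. Its part of lowest weight is
$\nabla'$-closed, so it equals $\nabla'g$ with $g$ of the same weight. Then
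$f-\nabla g$ involves only higher weights. The weight is at most the degree,
so repeating this step reduces $f$ to zero.
\end{proof}

The operators $\db v$ and $v\db$ lower $p$. Hence $1-\db v$ and $1-v\db$ are
invertible on $N$, by geometric series.

\begin{lemma}\label{l:cech}
The map $P=v_0(1-\db v)^{-1}:N\to L$ is a chain map and a homotopy inverse
of~$\iota$.
\end{lemma}

\begin{proof}
Put $h=v(1-\db v)^{-1}=(1-v\db)^{-1}v$. Using in turn
$\db\nabla+\nabla\db=0$, the identity \eqref{e:v}, and the relations
$\db^2=0$ and $v\db\iota=0$, we get
\begin{align*}
 (1-v\db)(\nabla h+h\nabla)(1-\db v)
 &=(1-v\db)\nabla v+v\nabla(1-\db v)=\nabla v+v\nabla\\
 &=1-\iota v_0-\db v-v\db\\
 &=(1-v\db)(1-\iota P)(1-\db v).
\end{align*}
So $\nabla h+h\nabla=1-\iota P$. In particular $\iota P$ is a chain map. Since
$\iota$ is an injective chain map, $P$ is a chain map too. Finally
$P\iota=v_0\iota=1$.
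\end{proof}

\begin{proof}[Proof of the theorem]
For $\xi\in K$ we have $\nabla(\xi R)=(D\xi)R$, since $\db\xi=0$ and
$\nabla R=0$. By Lemma~\ref{l:van}, both $\xi R$ and $(D\xi)R$ have Hom
degree~$0$. The part of Hom degree $1$ of this equation thus reads
$(\xi R)\varphi=0$. So $\xi\mapsto\xi R$ is a chain map $K\to N$.

If $D\xi=0$, then $\xi-\xi R=(-1)^{|\xi|}\nabla(\xi U)$ in $M$. Hence the
composite
\[
 H^\bullet(K)\xrightarrow{\ \xi\mapsto\xi R\ }H^\bullet(N)
 \longrightarrow H^\bullet(M)
\]
is the map induced by the inclusion $K\subset M$. By Lemma~\ref{l:incl}, the
composite and the second arrow are isomorphisms, so the first arrow is an
isomorphism.

Expanding the geometric series gives $Pf=\sum_jv_0(\db v)^jf^j$, that is,
$\Phi(\xi)=P(\xi R)$. By Lemma~\ref{l:cech}, $\Phi$ is a composite of two
quasi-isomorphisms of complexes.
\end{proof}

\end{document}
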